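\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\def \Q {\mathbb{Q}}
\def \V {\mathcal V}
\def \T {\mathcal T}
\def \S {\mathcal S}
\def \O {\mathcal O}
\def \L {\mathfrak L}
\def \g {\mathfrak g}
\def \Ad {\operatorname{Ad}}

\begin{document}

\title[]{Finite Type Concordance Invariants of Closed Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra of rational finite type concordance invariants of $k$ component
links is determined, up to localization, for every $k$. It is larger than the
algebra of linking numbers exactly when $k\geq3$. This answers a question of
B. Mellor and D. Thurston and corrects a published theorem on three component
links. We also find the exact number of algebraically independent invariants
that can be formed from Milnor numbers of bounded length.
\end{abstract}
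\maketitle

\section{Introduction}

Habegger and Masbaum \cite{HM} proved that the rational finite type concordance
invariants of string links are the polynomials in Milnor numbers. The closure of
a string link does not determine these numbers, so for closed links one has to
decide which polynomials survive. Let $\V_k$ be the algebra of $\Q$-valued finite
type concordance invariants of ordered, oriented links with $k$ components. Let
$\V_k(m)$ consist of those which are polynomials in the Milnor numbers of length
at most $m+1$. Then $\V_k$ is the union of the $\V_k(m)$, and $\V_k(1)$ is
generated by the linking numbers $l_{ij}$.

Mellor \cite{Me} asserted that $\V_k=\V_k(1)$ for all $k$. This was disproved by
Mellor and Thurston \cite{MT} for $k\geq9$, and by Lin \cite{Lin} for $k\geq6$,
in both cases by means of link-homotopy invariants. Mellor and Thurston retained
the assertion for $k\leq3$ \cite[Section 2.3]{MT}, and asked for the first $k$ at
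which it fails \cite[Question 3]{MT}. The answer is three, so the retained
assertion is also incorrect.

\begin{thm}\label{first}
The algebra $\V_k$ is generated by linking numbers if and only if $k\leq2$. For
$k\geq3$ it has infinite transcendence degree. For $k=3$ it contains an invariant
$\Omega$ of order $7$, given by formula (\ref{omega}), which is not a function of
the linking numbers.
\end{thm}

Our main result describes the whole algebra after localization. Let $N_j(n)$ be
the dimension of the degree $j$ part of the free Lie algebra on $n$ letters. For
$j\geq2$, put
$$s_j(n)=nN_j(n)-N_{j+1}(n).$$

\begin{thm}\label{main}
1) Let $k\geq4$ and $m\geq2$. There is a non-zero polynomial $\Delta$ in the
linking numbers such that $\V_k(m)[\Delta^{-1}]$ is a polynomial ring over
$\Q[l_{ij}][\Delta^{-1}]$ in exactly
$$s_m(k-1)-\binom{k-1}{2}+2$$
variables.

2) The algebra $\V_3[(l_{13}l_{23}\Omega)^{-1}]$ is a polynomial ring over
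$\Q[l_{12},l_{13}^{\pm1},l_{23}^{\pm1},\Omega^{\pm1}]$. The number of variables
which first appear at length $j+1$ is $s_j(2)$ for $j=4,5,6$, and is
$s_j(2)-s_{j-3}(2)$ for $j\geq7$.
\end{thm}

The idea comes from \cite{Lin}. Lin observed that changing the string link with a
given closure translates the triple linking numbers by vectors which are linear
in the $l_{ij}$. For generic $l_{ij}$, every direction missed by these vectors
gives an invariant. We apply this at every length, with repeated indices allowed.
One family of translations eliminates the last component altogether, and what
remains is a conjugation action on the other $k-1$ components (Section 2). We then
compute the rank of the remaining translations exactly (Section 3). For $m=2$,
the number in Theorem \ref{main} is Lin's $\binom{k}{3}-(k^2-3k)$.

Lie algebras presented by linking numbers, like those of Section 2, were studied
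by Labute \cite{La}, and their deformations by Berceanu and Papadima \cite{BP}.
Our $\Omega$ resembles a combination of Conway coefficients and linking numbers
introduced by Akhmetiev \cite{A} for magnetic fields. As far as we recall,
Melikhov has also studied such combinations in connection with cabling. We have
not compared these with $\Omega$, and we do not claim that $\Omega$ is new as a
link invariant. Concordance invariants of another kind, which lift Milnor
invariants of three component links, appear in \cite{DP}.

We do not find generators for $\V_k$ before localization, and we do not treat
torsion coefficients.

\section{Trees and Translations}

We first recall the description of $\V_k$ by trees. Let $\L=\L(x_1,\dots,x_k)$ be
the completed free Lie algebra over $\Q$. The space of {\it trees} is spanned by
bilinear symbols $(a,b)$, for $a,b\in\L$, subject to
$$(a,b)=(b,a),\qquad([a,b],c)=(a,[b,c]).$$
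A tree with $j+1$ letters has degree $j$. Let $\T=\prod_{j\geq1}\T_j$ be the
completed space of trees, with the trees $(x_i,x_i)$ left out of $\T_1$. We write
$W_j$ for the degree $j$ part of $W\in\T$. We write $\O(\T)$ for the algebra of
polynomials in finitely many coordinates of $W$.

Automorphisms and derivations of $\L$ act on trees. Inner derivations act by
zero. Define $\partial_iW\in\L$ by requiring that the derivation which sends $x_i$
to a new letter $e$, and the other letters to $0$, sends $W$ to
$(e,\partial_iW)$.

A derivation $u$ is {\it tangential} if $u(x_i)=[x_i,a_i]$ for some $a_i\in\L$.
In that case
\begin{equation}\label{action}
uW=-\sum_i(a_i,\rho_i(W)),\qquad\text{where }\rho_i(W)=[x_i,\partial_iW].
\end{equation}
The exponentials of tangential derivations form the group $G$ of all
automorphisms of the form $x_i\mapsto\Ad_{g_i}x_i$, with $g_i\in\exp\L$. The
following facts are standard; see \cite{D,AT,HM,Le}.

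\begin{lm}\label{known}
1) We have $\sum_i\rho_i(W)=0$. For $j\geq2$, the map $W\mapsto(\partial_iW)_i$ is
a bijection from $\T_j$ to the set of $(a_i)\in\L_j^k$ with $\sum_i[x_i,a_i]=0$.
In particular $\dim\T_j=s_j(k)$.

2) Put $D_W(x_i)=\rho_i(W)$. Then $W\mapsto D_W$ is a bijection from $\T$ to the
tangential derivations which kill $\sum_ix_i$. The formula $\{V,W\}=D_V(W)$
defines a graded Lie bracket on $\T$, and $D_{\{V,W\}}=[D_V,D_W]$.

3) Sending $(a,b)$ to the class of $ab$ embeds $\T$ in the space of cyclic words.
Under this embedding $\partial_i$ is the cyclic derivative.
\end{lm}

The only topological input is the following known theorem \cite{HM,BGRT}; compare
\cite[Theorem 1]{MT}.

\begin{thm}\label{kontsevich}
Each $k$ component string link $\sigma$ has an invariant $W(\sigma)\in\T$ with
the following properties.

1) $W_1(\sigma)=\sum_{i<j}l_{ij}(x_i,x_j)$.

2) The coordinates of $W_{\leq m}(\sigma)$ and the Milnor numbers of length at
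most $m+1$ are polynomials in each other. By changing $\sigma$, one can keep
$W_{<m}$ fixed and translate $W_m$ by any vector of a lattice spanning $\T_m$.

3) The map $F\mapsto F(W(\sigma))$ is an isomorphism from $\O(\T)^G$ to $\V_k$.
If the coordinates on $\T_j$ have weight $j$, the order of the invariant is the
weighted degree of $F$.
\end{thm}

Here is how this statement is read off from those papers. With zero framing, the
Kontsevich integral of the closure of $\sigma$ is the closure of $Z(\sigma)\nu$,
for a fixed group-like element $\nu$. In terms of unitrivalent diagrams, and
modulo diagrams with a loop, $Z(\sigma)\nu$ equals $\exp W(\sigma)$. Parts 1) and
2) are in \cite{HM}.

By \cite{BGRT}, finite type link invariants correspond to the functionals on
unitrivalent diagrams which kill the link relations. By \cite{HM}, such a
functional gives a concordance invariant exactly when it kills the diagrams with
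a loop. This uses that concordant links are closures of concordant string links
\cite{HL}. A functional on forests is a polynomial in $W$. On forests, the link
relation with color $i$ and marked tree $a$ is the derivation
$x_i\mapsto[x_i,a]$, because attaching $a$ to itself creates a loop. This gives
part 3).

Suppose the $a_i$ in (\ref{action}) are homogeneous of degree $j-1$. Then $\exp u$
fixes $W_{<j}$ and translates $W_j$ by
\begin{equation}\label{translation}
-\sum_i(a_i,\rho_i(W_1)).
\end{equation}
These vectors are linear in the linking numbers. They take the place of Lin's
translation vectors.

Now let $n=k-1\geq1$, and assume that $l_{ik}\neq0$ for all $i\leq n$. We use the
letters
$$y_i=l_{ik}x_i\quad(i\leq n),\qquad z=x_k,$$
and put $y=y_1+\dots+y_n$. This rescaling does not change $G$. Let $\S$ be the
space $\T$ formed on the letters $y_1,\dots,y_n$. Then $W_1=(y,z)+V_1$, where
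$$V_1=\sum_{i<j\leq n}c_{ij}(y_i,y_j),\qquad
c_{ij}=c_{ji}=\frac{l_{ij}}{l_{ik}l_{jk}}.$$
Let $S=\{\exp D_h\,;\,h\in\S\}$. This is the group of automorphisms of
$\L(y_1,\dots,y_n)$ which conjugate each $y_i$ and fix $y$. By Lemma \ref{known},
$D_{\theta V}=\theta D_V\theta^{-1}$ for $\theta\in S$ and $V\in\S$.

\begin{lm}\label{normal}
The $G$-orbit of $W$ contains an element $(y,z)+V(W)$ with $V(W)\in\S$. The
coordinates of $V(W)_{\leq m}$ can be taken to be polynomials in the coordinates
of $W_{\leq m}$ and the $l_{ik}^{-1}$.
\end{lm}

\begin{proof}
For $i\leq n$ we have $\rho_i(W_1)=[y_i,z+\partial_iV_1]$. A tree of degree
$j\geq2$ which contains $z$ is a combination of trees
$(z,[b,b'])=([z,b],b')$. Expand $[z,b]$ by the Jacobi identity. The tree becomes
a combination of trees $([z,y_i],a)$, and
$$([z,y_i],a)=([y_i,\partial_iV_1],a)-(a,\rho_i(W_1)).$$
The first tree on the right has one letter $z$ fewer. Repeating this, we write
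$$W_j=V_j+\sum_{i\leq n}(a_i,\rho_i(W_1))$$
with $V_j\in\S_j$. If the choices are fixed on a basis, the $a_i$ are linear in
$W_j$ and polynomial in the $c_{ij}$. By (\ref{translation}), the corresponding
$\exp u$ replaces $W_j$ by $V_j$. It fixes the lower terms and changes the higher
ones polynomially. We do this for $j=2,3,\dots$ in turn.
\end{proof}

\begin{lm}\label{unique}
Let $V,V'\in\S$. Then $(y,z)+V$ and $(y,z)+V'$ lie in the same $G$-orbit if and
only if $V$ and $V'$ lie in the same $S$-orbit.
\end{lm}

\begin{proof}
One direction follows by extending $\theta\in S$ so that it fixes $z$.

For the other, let $J(W)$ be the closed ideal of $\L$ generated by all the
$\rho_i(W)$, and let $\g(W)=\L/J(W)$. Take $\varphi\in G$, with
$\varphi(x_j)=\Ad_{g_j}x_j$. The derivation $x_i\mapsto e$ sends $\varphi(x_j)$ to
$\delta_{ij}\Ad_{g_j}e+[b_j,\varphi(x_j)]$, where $b_j$ is a Lie series linear in
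$e$. So it sends $\varphi W$ to
$$(e,\Ad_{g_i}^{-1}\varphi(\partial_iW))+\sum_j(b_j,\varphi(\rho_j(W))).$$
Hence
$$\partial_i(\varphi W)\equiv\Ad_{g_i}^{-1}\varphi(\partial_iW)
\pmod{\varphi J(W)}.$$
Bracketing with $x_i$ gives $J(\varphi W)\subset\varphi J(W)$. The same argument
for $\varphi^{-1}$ gives equality. Thus $\varphi$ induces an isomorphism
$\g(W)\to\g(\varphi W)$, which carries the pair $(x_i,\partial_iW)$ to a conjugate
of the pair $(x_i,\partial_i(\varphi W))$.

For $W=(y,z)+V$, these pairs are $(y_i,z+\partial_iV)$ and $(z,y)$. The relations
of $\g(W)$ are $[z,y_i]=D_V(y_i)$ and their sum $[z,y]=0$. So
$$\g(W)=\L(y_1,\dots,y_n)\rtimes\Q z,$$
with $z$ acting as $D_V$.

Now suppose $\varphi W=(y,z)+V'$. After composing with an inner automorphism, we
get an isomorphism $\g(W)\to\g(\varphi W)$ which fixes $z$ and $y$ and sends $y_i$
to $\Ad_{h_i}y_i$. In the target, $y_i$ commutes with $z+\partial_iV'$. Multiplying
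$h_i$ on the right by a suitable $\exp t(z+\partial_iV')$, we may assume that
$h_i\in\exp\L(y_1,\dots,y_n)$. The isomorphism then restricts to an element
$\theta\in S$ with $\theta D_V\theta^{-1}=D_{V'}$. By Lemma \ref{known},
$V'=\theta V$.
\end{proof}

\begin{thm}\label{reduction}
For $k\geq2$ and $m\geq1$, restriction to the elements $(y,z)+V$ gives an
isomorphism
$$\V_k(m)[l_{1k}^{-1},\dots,l_{nk}^{-1}]\cong
\Q[l_{1k}^{\pm1},\dots,l_{nk}^{\pm1}]\otimes\O(\S_{\leq m})^S.$$
\end{thm}

\begin{proof}
We identify $\V_k(m)$ with $\O(\T_{\leq m})^G$ by Theorem \ref{kontsevich}. The
restriction is $S$-invariant by Lemma \ref{unique}, and it determines the
invariant by Lemma \ref{normal}. Conversely, let $f$ belong to the right hand
side. By the same two lemmas, $f(l_{ik},V(W))$ is $G$-invariant, restricts to $f$,
and becomes a polynomial after multiplication by a power of $\prod_il_{ik}$. This
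polynomial is invariant where $\prod_il_{ik}\neq0$, and hence everywhere.
\end{proof}

\section{The Rank of the Remaining Translations}

If $P$ is the first non-central term of $V$, then $\exp D_h$ translates $V$ by
$\{h,P\}$ to lowest order. So we need the kernel of $h\mapsto\{h,P\}$. The element
$c=\sum_{i<j}(y_i,y_j)$ is central in $\S$, since $D_c$ is inner.

We will use the following notation for cyclic words. Consider a combination of
cyclic words, each having exactly $r\geq1$ letters different from $y_1$. Replace
each word by the sum of its $r$ rotations which begin with such a letter. Then
record
$$y_{j_1}y_1^{a_1}\cdots y_{j_r}y_1^{a_r}\quad\text{as the monomial}\quad
\xi_1^{a_1}\cdots\xi_r^{a_r}.$$
This gives one polynomial $f_J$ for each sequence $J=(j_1,\dots,j_r)$, and the
$f_J$ determine the combination.

\begin{lm}\label{generic}
Let $n\geq3$, and let the coefficients $c_{ij}$ of $V_1$ be independent
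indeterminates. Then the kernel of $h\mapsto\{h,V_1\}$ on $\S_1$ is spanned by $c$
and $V_1$. On $\S_m$, for $m\geq2$, the kernel is zero.
\end{lm}

\begin{proof}
Let $h=\sum c'_{ij}(y_i,y_j)$. Up to sign, the coefficient of $(y_i,[y_j,y_l])$ in
$\{h,V_1\}$ is the determinant with rows $(1,1,1)$, $(c_{ij},c_{il},c_{jl})$ and
$(c'_{ij},c'_{il},c'_{jl})$. Specialize to $c_{i,i+1}=1$, with the other $c_{ij}$
zero. The equations then force all the $c'_{i,i+1}$ to be equal. For $j\geq i+2$,
they also force $c'_{ij}=c'_{i,j+1}$ and $c'_{ij}=c'_{i-1,j}$ whenever these are
defined. So the generic kernel has dimension at most two, and it contains $c$ and
$V_1$.

Now let $m\geq2$ and $D=D_{V_1}$. Suppose $h\in\S_m$ satisfies $Dh=0$.

\smallskip
{\it Step 1: the part of $h$ which involves only two given letters is zero.}
We may take the letters to be $y_1,y_2$, and set $y_i=0$ for $i>3$. Write
$$h=h_0+(y_3,b)+(\text{terms of higher degree in }y_3),$$
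where $h_0$ and $b$ involve only $y_1,y_2$. After subtracting the inner derivation
$c_{12}[\,\cdot\,,y_1+y_2]$, the derivation $D$ becomes
$$y_1\mapsto c_{13}[y_1,y_3],\qquad y_2\mapsto c_{23}[y_2,y_3],\qquad
y_3\mapsto[y_3,v],$$
where $v=(c_{13}-c_{12})y_1+(c_{23}-c_{12})y_2$. Since
$\rho_1(h_0)=-\rho_2(h_0)$, the part of $Dh=0$ which is linear in $y_3$ reads
$$(c_{13}-c_{23})[y_1,\partial_1h_0]=[v,b].$$
After rescaling $b$, this is
\begin{equation}\label{pencil}
[y_1,\partial_1h_0]=[y_1+\epsilon y_2,b],
\end{equation}
with $\epsilon$ transcendental over $\Q$.

Equation (\ref{pencil}) is a linear system over $\Q[\epsilon]$ for the pair
$(h_0,b)$. If it has a non-zero solution, it has one which is polynomial in
$\epsilon$ and non-zero at $\epsilon=0$. For such a solution write
$\partial_1h_0=a_0+\epsilon a_1+\cdots$ and $b=b_0+\epsilon b_1+\cdots$. Then
$$[y_1,a_0-b_0]=0,\qquad[y_1,a_1-b_1]=[y_2,b_0].$$
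As $m\geq2$, the first equation gives $b_0=a_0$. Also $a_0\neq0$. Indeed, a tree
on two letters killed by $\partial_1$ involves only $y_2$ and so vanishes, and
then the whole solution would vanish at $\epsilon=0$. By the second equation and
Lemma \ref{known}, $a_0=\partial_2h'$ for some tree $h'$.

Thus $a_0$ is a cyclic derivative with respect to each of the two letters. It
follows that, for $i=1,2$ and all words $A,B$, the words $Ay_iB$ and $By_iA$ have
the same coefficient in $a_0$. Three such moves give
$$Ay_1y_2B\ \to\ y_2By_1A\ \to\ By_1Ay_2\ \to\ Ay_2y_1B.$$
So $a_0$ is a symmetric tensor. But a Lie element of degree at least two maps to
zero in the symmetric algebra. Hence $a_0=0$, a contradiction. Therefore $h_0=0$.

\smallskip
{\it Step 2: $h=0$.}
Otherwise, let $h^+$ be the part of $h$ of highest degree in $y_1$. It is killed
by the part of $D$ which raises that degree, namely
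$$y_1\mapsto0,\qquad y_j\mapsto c_{1j}[y_j,y_1]\quad(j\neq1).$$
This derivation multiplies the polynomial $f_J$ of $h^+$ by the linear form
$$\sum_{p\bmod r}(c_{1j_p}-c_{1j_{p+1}})\,\xi_p.$$
The form is non-zero unless all the $j_p$ are equal. So every word of $h^+$
involves at most one letter other than $y_1$. By Step 1, $h^+=0$.
\end{proof}

When $n=2$, the space $\S_1=\Q c$ is central and $\S_2=0$. The space $\S_3$ is
spanned by
$$H=([y_1,y_2],[y_1,y_2]).$$

\begin{lm}\label{two}
Let $n=2$ and $m\geq4$. Then $h\mapsto\{h,H\}$ is injective on $\S_m$.
\end{lm}

\begin{proof}
Suppose $h\neq0$ and $D_Hh=0$. Let $h^+$ be the part of $h$ of highest degree $d$
in $y_1$, and let $r=m+1-d$ be its degree in $y_2$. A tree of degree at least two
in which one of the two letters occurs at most once is zero. So $d,r\geq2$.

We have $\partial_2H=-2[y_1,[y_1,y_2]]$ and $\partial_1H=-2[y_2,[y_2,y_1]]$.
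Comparing degrees in $y_1$, we see that $h^+$ is killed by the derivation
$$y_1\mapsto0,\qquad y_2\mapsto[y_2,[y_1,[y_1,y_2]]].$$
Let $f(\xi_1,\dots,\xi_r)$ be the polynomial of $h^+$. It is cyclically symmetric
and homogeneous of degree $d$. It is also invariant under simultaneous translation
of its variables, because $h^+$ is a combination of trees $(y_2,b)$ with
$\deg b\geq2$, and the substitution $y_1\mapsto y_1+t$ fixes such $b$. In the
variables $\xi_0,\dots,\xi_r$, our equation is
\begin{equation}\label{functional}
\sum_{p\bmod r+1}\bigl((\xi_p-\xi_{p+1})^2-(\xi_{p-1}-\xi_p)^2\bigr)\,
f(\xi_0,\dots,\widehat{\xi_p},\dots,\xi_r)=0.
\end{equation}

We expand in decreasing powers of $T=\xi_0$. Put
$$g=\frac{f(T,\eta_1,\dots,\eta_{r-1})}{\prod_q(T-\eta_q)^2}
=T^e(g_0+g_1T^{-1}+g_2T^{-2}+\cdots),$$
where the $g_j$ are polynomials in the $\eta_q$ and $g_0\neq0$. Let $g^{(p)}$ be
the value of $g$ at $\eta=(\xi_1,\dots,\widehat{\xi_p},\dots,\xi_r)$. Divide
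(\ref{functional}) by $\prod_{q=1}^r(T-\xi_q)^2$. The term with $p=0$ has degree
at most one in $T$, so we obtain
\begin{equation}\label{series}
g^{(r)}-g^{(1)}+\sum_{p=1}^{r-1}(\xi_p-\xi_{p+1})^2
\left(\frac{g^{(p)}}{(T-\xi_p)^2}-\frac{g^{(p+1)}}{(T-\xi_{p+1})^2}\right)
=O(T^{1-2r}).
\end{equation}

Since $e\geq2-2r$, the coefficient of $T^e$ gives
$g_0(\xi_1,\dots,\xi_{r-1})=g_0(\xi_2,\dots,\xi_r)$. So $g_0$ is a constant, say
$1$. Hence $e=d+2-2r$, and $g_j$ is homogeneous of degree $j$.

As $d\geq2$, we have $e-2>1-2r$. The coefficients of $T^{e-1}$ and $T^{e-2}$ show
in the same way that $g_1$ and $g_2$ are constant, hence zero. The series $g$ is
translation invariant, and with $g_1=0$ this forces $e=0$. Thus $d=2r-2$ and
$m=3r-3$, so that $r\geq3$.

Now $-3>1-2r$, and the coefficient of $T^{-3}$ in (\ref{series}) gives
$$g_3(\xi_1,\dots,\xi_{r-1})-g_3(\xi_2,\dots,\xi_r)
+2\sum_{p=1}^{r-1}(\xi_p-\xi_{p+1})^3=0.$$
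Add up the coefficients of the monomials $\xi_p^2\xi_{p+1}$, for $1\leq p<r$. The
two terms with $g_3$ cancel, and the last sum contributes $-6(r-1)\neq0$. This is
a contradiction.
\end{proof}

\section{Construction of the Invariants}

We now choose a subspace transverse to the translations in each degree. There are
two cases.

If $n\geq3$, put $p=1$ and $P=V_1$, and fix $m\geq2$. Choose a rational value
$P_0$ of $V_1$ at which the conclusions of Lemma \ref{generic} hold in degrees up
to $m$. Let $\S'_1$ be a complement in $\S_1$ to the span of $c$ and $P_0$, and
let $\S'_j=\S_j$ for $j\geq2$.

If $n=2$, put $p=3$, $P=V_3=\omega H$ and $P_0=H$, and fix $m\geq3$. Let
$\S'_j=0$ for $j\leq3$, and $\S'_j=\S_j$ for $j\geq4$.

In both cases $V_{\leq p}$ is $S$-invariant. For $p<j\leq m$, choose a complement
$C_j$ to $\{\S'_{j-p},P_0\}$ in $\S_j$. By Lemmas \ref{generic} and \ref{two}, the
map
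\begin{equation}\label{splitting}
C_j\oplus\S'_{j-p}\longrightarrow\S_j,\qquad(w,h)\mapsto w+\{h,P\}
\end{equation}
is bijective at $P=P_0$. If $n\geq3$, let $\delta(V_1)$ be the product of the
determinants of these maps and the determinant which expresses that
$\S_1=\S'_1\oplus\Q c\oplus\Q P$. If $n=2$, let $\delta=\omega$. Then $\delta$ is a
non-zero invariant polynomial, and the maps (\ref{splitting}) are bijective
wherever $\delta\neq0$. Put
$$C=\S_{\leq p}\oplus C_{p+1}\oplus\dots\oplus C_m.$$

\begin{lm}\label{slice}
Restriction to $C$ is an isomorphism
$\O(\S_{\leq m})^S[\delta^{-1}]\cong\O(C)[\delta^{-1}]$.
\end{lm}

\begin{proof}
Assume $\delta(V)\neq0$. For $h\in\S'_{j-p}$, the automorphism $\exp D_h$ fixes
$V_{<j}$ and translates $V_j$ by $\{h,P\}$. Using (\ref{splitting}) for
$j=p+1,\dots,m$ in turn, we move $V_{\leq m}$ into $C$. The resulting point
depends polynomially on $V_{\leq m}$ and $\delta^{-1}$. It remains to show that
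an orbit meets $C$ only once.

Suppose that $V_{\leq m}$ and $(\theta V)_{\leq m}$ both lie in $C$, where
$\theta=\exp D_h$. The automorphisms $\exp D_{\alpha c+\beta V}$ fix $V$.
Multiplying $\theta$ on the right by one of them, we can arrange that
$h_i\in\S'_i$ for all $i$. Indeed, for $n\geq3$ this adds $\alpha c+\beta P$ to
$h_1$. For $n=2$ it adds $\alpha c+\beta V_1$ to $h_1$ and $\beta P$ to $h_3$.

If $h\neq0$, let $h_i$ be its lowest non-zero term. Then $\theta V-V$ begins with
$\{h_i,P\}$, in degree $i+p$. If $i+p\leq m$, this term lies in $C_{i+p}$, which
contradicts the injectivity of (\ref{splitting}). Hence
$(\theta V)_{\leq m}=V_{\leq m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{reduction} with Lemma \ref{slice}. Once the $l_{ik}$ are
inverted, the $c_{ij}$ and the $l_{ij}$ with $i,j\leq n$ generate the same ring.
The further variables are the coordinates on the spaces $C_j$, together with
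$\omega$ when $k=3$. By (\ref{splitting}),
$$\dim C_j=s_j(n)-\dim\S'_{j-p}.$$

For $k\geq4$, let $\Delta$ be $\prod_il_{ik}$ times the numerator of $\delta$. The
sum of the $\dim C_j$ telescopes to $s_m(n)-\binom{n}{2}+2$, which proves 1).

For $k=3$, the choice of $C_j$ need not depend on $m$, so we may take the union
over $m$. We check below that $\Omega$ restricts to $(l_{13}l_{23})^4\omega$. This
proves 2).
\end{proof}

Let us write out the first invariant for $k=3$. Put
$$e_1=[x_2,x_3],\qquad e_2=[x_3,x_1],\qquad e_3=[x_1,x_2].$$
The six trees $(e_a,e_b)$, $a\leq b$, form a basis of $\T_3$. So we may write
$$W=\sum_{i<j}l_{ij}(x_i,x_j)+\mu\,(x_1,e_1)
+\sum_{a\leq b}h_{ab}(e_a,e_b)+\cdots.$$
With $q_1=l_{12}l_{13}$, $q_2=l_{12}l_{23}$ and $q_3=l_{13}l_{23}$, define
\begin{equation}\label{omega}
\Omega=\sum_{a\leq b}h_{ab}\,q_aq_b-\tfrac12\,l_{12}l_{13}l_{23}\,\mu^2.
\end{equation}

The invariance of $\Omega$ can be checked directly from (\ref{action}). Terms of
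the $a_i$ of degree at least three do not affect $W_{\leq3}$. Terms of degree two
translate $W_3$ by trees $(a_i,\rho_i(W_1))$. These do not change $\Omega$,
because the functional $e_a\mapsto q_a$ kills
$\rho_1(W_1)=l_{12}e_3-l_{13}e_2$ and its cyclic images. Up to cyclic symmetry,
two derivations remain:
$$\begin{aligned}
&x_1\mapsto[x_1,x_2]:&&\dot\mu=l_{13},&&\dot h_{13}=\mu,
&&\dot\Omega=\mu q_1q_3-l_{12}l_{13}^2l_{23}\,\mu=0;\\
&x_1\mapsto[x_1,x_3]:&&\dot\mu=-l_{12},&&\dot h_{12}=-\mu,
&&\dot\Omega=-\mu q_1q_2+l_{12}^2l_{13}l_{23}\,\mu=0.
\end{aligned}$$
At $W=(y,z)+V$ we have $\mu=0$ and $h_{33}=(l_{13}l_{23})^2\omega$, and the other
$h_{ab}$ vanish. So $\Omega=(l_{13}l_{23})^4\omega$ there, as claimed.

In the notation of \cite{MT}, this calculation shows that the diagram consisting
of the tree $(e_3,e_3)$, two struts $(x_1,x_3)$ and two struts $(x_2,x_3)$ is
non-zero in $B^c(3)$.

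\begin{proof}[Proof of Theorem \ref{first}]
For $k=1$ we have $\T=0$. For $k=2$ we have $\S=0$, so Theorem \ref{reduction}
gives $\V_2=\Q[l_{12}]$. These two cases agree with \cite{Me}.

Every monomial of (\ref{omega}) has weight $7$, so $\Omega$ has order $7$. By
Theorem \ref{kontsevich}, we can change $h_{33}$ while keeping $\mu$, the other
$h_{ab}$ and the linking numbers fixed. If $l_{13}l_{23}\neq0$, this changes
$\Omega$.

Finally, $s_j(n)\sim n^{j+1}/j^2$ for $n\geq2$, by Witt's formula. So the number
of variables in Theorem \ref{main} is unbounded for every $k\geq3$.
\end{proof}

We end with some values. For three components, the number of new independent
invariants at each length of Milnor numbers is as follows:
$$\begin{array}{c|cccccccc}
\text{length}&3&4&5&6&7&8&9&10\\ \hline
\text{new invariants}&0&1&0&3&0&6&1&13
\end{array}$$
For four components, the numbers at lengths $3,4,5,6$ are $0,5,0,22$.

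\end{document}
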